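\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sExt}{\mathcal{E}\textit{xt}}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\id}{id}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\reg}{\mathcal O}
\renewcommand{\P}{\mathbb P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{theoremC}{Theorem C}

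\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{$\P$-objects of arbitrary degree on Calabi--Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $\P^n[k]$-object is an object of the derived category of a smooth projective variety which is invariant under the canonical bundle and has Ext algebra $\C[h]/h^{n+1}$ with $\deg h=k$. We show that such objects exist on varieties with trivial canonical bundle if and only if $k$ is even or $n$ is odd. In all of these cases we construct one on a strict Calabi--Yau variety. The induced autoequivalences include, for example, algebraic counterparts of the Dehn twists along the quaternionic projective spaces of every dimension.
\end{abstract}

\maketitle

\section{Introduction}

A basic source of autoequivalences of derived categories are objects whose Ext algebra is the cohomology ring of a sphere or of a complex projective space. These are the \textit{spherical objects} of Seidel and Thomas \cite{ST} and the \textit{$\P^n$-objects} of Huybrechts and Thomas \cite{HT}. The associated twists are modelled on the Dehn twists along Lagrangian submanifolds diffeomorphic to $S^k$ and $\C\P^n$; see \cite{Sei}.

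The two notions have a common generalisation, studied in \cite{Kru} and \cite{HK}. Let $X$ be a smooth projective variety and let $n,k$ be positive integers. An object $E\in\D^b(X)$ is a \textit{$\P^n[k]$-object} if $E\otimes\omega_X\cong E$ and there is an isomorphism of graded algebras
\begin{align}\label{Pnk}
\Ext^*(E,E)\cong\C[h]/h^{n+1}\quad,\quad \deg h=k\,.
\end{align}
Serre duality then forces $\dim X=nk$. Spherical objects are the case $n=1$ and $\P^n$-objects are the case $k=2$. By Addington's theory of $\P$-functors \cite{Add}, every $\P^n[k]$-object induces an autoequivalence $P_E$ of $\D^b(X)$.

On Deligne--Mumford stacks there are many examples. If $E$ is a spherical object on a variety $S$ of even dimension $k$, then $E^{\boxtimes n}$ is a $\P^n[k]$-object on the symmetric quotient stack $[S^n/\mathfrak S_n]$; see \cite{PS} and \cite{HK}. For $k=2$ the derived McKay correspondence carries it to the Hilbert scheme of points. For $k\ge4$ and $n\ge 2$ the quotient $S^n/\mathfrak S_n$ has no crepant resolution, so this does not lead to an example on a variety.

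On varieties much less is known. Krug \cite{Kru} constructed, for every even $k$, varieties whose structure sheaf is a $\P^n[k]$-object. His construction starts from a strict Enriques variety of index $n+1$, and these are known to exist only for $n\le3$; see \cite{OS} and \cite{BNS}. For odd $k$ there is the $(0,-2)$-curve of width two on a threefold, whose structure sheaf is a $\P^3[1]$-object; compare \cite{Rei} and \cite{Tod}. We are not aware of any example in the literature of a $\P^n[k]$-object on a smooth projective variety with $n\ge4$ and $k\ge3$.

\subsection{Main results}
This leaves the problem of determining the pairs $(n,k)$ for which $\P^n[k]$-objects exist on varieties. We solve it for varieties with trivial canonical bundle. A smooth projective variety $X$ is called a \textit{strict Calabi--Yau variety} if $\omega_X\cong\reg_X$ and $\Ho^i(X,\reg_X)=0$ for $0<i<\dim X$.

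\begin{theoremA}
For positive integers $n$ and $k$ the following are equivalent.
\begin{enumerate}
\item The number $k$ is even or the number $n$ is odd.
\item There is a $\P^n[k]$-object on a smooth projective variety with trivial canonical bundle.
\item There is a strict Calabi--Yau variety $\bar X$ of dimension $nk$ together with a subvariety $Z\subset\bar X$, isomorphic to a product of projective spaces, such that $\reg_Z$ is a $\P^n[k]$-object.
\end{enumerate}
Unless $n=k=1$, the variety $\bar X$ in \textup{(iii)} can be chosen to be simply connected.
\end{theoremA}

In particular, neither hyperk\"ahler geometry nor a non-trivial fundamental group is needed. Recall that an autoequivalence is \textit{standard} if it is composed of shifts, automorphisms, and tensor products by line bundles.

\begin{corB}
Let $k$ be even or $n$ be odd, and let $nk\ge2$. Then there is a simply connected strict Calabi--Yau variety of dimension $nk$ which carries a vector bundle that is a $\P^n[k]$-object. It also carries a $\P^n[k]$-object $E$ such that no non-zero power of $P_E$ is standard.
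\end{corB}

For even $k$ the algebra (\ref{Pnk}) is the cohomology ring of $\P^n$ with all degrees multiplied by $k/2$. Our construction applies to other cohomology rings as well.

\begin{theoremC}
Let $M$ be a smooth projective variety of dimension $n\ge 1$ and let $r\ge0$.
\begin{enumerate}
\item There is a smooth quasi-projective variety $X$ of dimension $2n(r+1)$ with trivial canonical bundle, containing $Z=M\times(\P^n)^r$, such that there is an isomorphism of algebras
\[\Ho^*(M,\C)\cong\Ext^*_X(\reg_Z,\reg_Z)\]
which sends $\Ho^{p,q}(M)$ to degree $(2r+1)p+q$.
\item If $M$ is a rational homogeneous variety, then $X$ can be replaced by a simply connected strict Calabi--Yau variety.
\end{enumerate}
\end{theoremC}

\subsection{Structure of the proof}
The necessity of condition (i) of Theorem A is a consequence of the graded symmetry of the trace; see Section \ref{sign}. For the existence we first construct non-compact models and then compactify them.

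The non-compact models for all $k$ are obtained from those for $k=1$ and $k=2$. These two carry an action of $\Gm$ for which $h$ has weight one. Formally, one can then raise the degree of $h$ by adding an even multiple of the weight to the cohomological degree. This operation on dg categories is known as shifting the grading or \textit{shearing}; see \cite[Appendix A]{AG}. In Proposition \ref{regrade} we carry it out geometrically, for a bounded range of weights, by forming a fibre bundle over a power of the total space of $\Omega_{\P^n}(1)$. The reason why this works is the duality between Beilinson's two exceptional collections on $\P^n$; see \cite{Bei} and Lemma \ref{base}.

The model for $k=2$ is the cotangent bundle of $\P^n$. The model for $k=1$ is a ramified double cover of the total space of a one-parameter deformation of such a cotangent bundle. Deformations of this kind are used in \cite{HT} to turn $\P$-objects into spherical objects. On the double cover the generator of degree two acquires a square root instead; see Proposition \ref{k1}.

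In Section \ref{mainproof} we find projective Calabi--Yau varieties which agree with the models in an \'etale neighbourhood of $Z$. They are hypersurfaces in projective bundles for even $k$, and double covers of blow-ups of such hypersurfaces for odd $k$. In Section \ref{interpretation} we prove Corollary B and state the questions that our results leave open.

\smallskip
\noindent
\textbf{Convention.} All varieties are connected and defined over the complex numbers.

\section{Definition of the local models}

\subsection{Notations and conventions}\label{conventions}
\begin{enumerate}
\item For a vector bundle $V$ we write $\Tot(V)$ for the variety of vectors in $V$ and $\P(V)$ for the variety of lines in $V$. The base is identified with the zero section of $\Tot(V)$, whose normal bundle is $V$.
\item Pull-backs of vector bundles along projections are denoted by the same letter as the original bundle. For a line bundle $A$ we write $A^p:=A^{\otimes p}$.
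\item A vector in a representation of $\Gm$ has \textit{weight} $p$ if $\lambda\in\Gm$ acts on it by $\lambda^p$. Thus, if $\Gm$ acts on $\Tot(V)$ by scalar multiplication, the normal bundle of the zero section has weight $1$.
\item A \textit{$\Gm$-pair} $(X_0,Z_0)$ consists of a smooth variety $X_0$ with a $\Gm$-action and a smooth projective subvariety $Z_0$ which is fixed pointwise. The group $\Gm$ then acts on the graded algebra $\Ext^*_{X_0}(\reg_{Z_0},\reg_{Z_0})$.
\end{enumerate}

\subsection{The regraded pair}\label{regraded}
Fix integers $n\ge1$ and $r\ge0$. We set
\[Q:=(\P^n)^r\quad,\quad A:=\reg_Q(-1,\dots,-1)\quad,\quad R:=\bigoplus_{i=1}^r\pr_i^*\bigl(\Omega_{\P^n}(1)\bigr)\quad,\quad W:=\Tot(R)\,.\]
For $r=0$ both $Q$ and $W$ are a point. Since $\det(\Omega_{\P^n}(1))\cong\reg(-1)$, we have
\begin{align}\label{dets}
\det R\cong A\quad,\quad \omega_Q\cong A^{n+1}\quad,\quad\dim W=2rn\,.
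\end{align}
Let $W^\times\to W$ be the bundle of non-zero vectors in the pull-back of $A$, and let $Q^\times\subset W^\times$ be the preimage of $Q$. For a $\Gm$-pair $(X_0,Z_0)$ we define the \textit{regraded pair} by
\begin{align}\label{defX}
X:=(X_0\times W^\times)/\Gm\quad,\quad Z:=(Z_0\times Q^\times)/\Gm=Z_0\times Q\,,
\end{align}
where the action is $\lambda\cdot(x,a)=(\lambda x,\lambda^{-1}a)$. The projection $X\to W$ is a Zariski locally trivial fibre bundle with fibre $X_0$. Hence $X$ is smooth of dimension $\dim X_0+2rn$. A one-dimensional representation of weight $p$ is turned by this construction into the line bundle $A^p$.

\subsection{The even model}\label{evenmodel}
Let $M$ be a smooth projective variety of dimension $n$. We consider the $\Gm$-pair $(\Tot(\Omega_M),M)$ with the action by scalar multiplication. Its regraded pair is
\begin{align}\label{even}
Z=M\times Q\quad,\quad X=\Tot(V)\quad,\quad V:=(\Omega_M\boxtimes A)\oplus R\,.
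\end{align}
By (\ref{dets}) we have $\det V\cong\omega_M\boxtimes A^{n+1}\cong\omega_Z$. Thus $\omega_X$ is trivial.

\subsection{The odd model}\label{oddmodel}
Let $n=2m+1$ with $m\ge0$, and let $x_0,\dots,x_m$ be the homogeneous coordinates of $\P^m$. We write vectors of $\reg_{\P^m}(-1)^{\oplus m+1}\oplus\reg_{\P^m}$ as $(y_0,\dots,y_m,t)$ and set
\begin{align}\label{X0odd}
X_0:=\bigl\{x_0y_0+\dots+x_my_m=t^2\bigr\}\subset\Tot\bigl(\reg_{\P^m}(-1)^{\oplus m+1}\oplus\reg_{\P^m}\bigr)\quad,\quad Z_0:=\P^m\,.
\end{align}
This is an affine bundle over $\P^m\times\A^1$, hence smooth of dimension $n$. It becomes a $\Gm$-pair with the action $\lambda\cdot(y,t)=(\lambda^2y,\lambda t)$. In order to describe the regraded pair we set
\begin{align}\label{odd}
Z=\P^m\times Q\quad,\quad V:=\bigl(\reg_{\P^m}(-1)^{\oplus m+1}\boxtimes A^2\bigr)\oplus R\,.
\end{align}
Let $\tau\colon V\to A^2$ be the surjection given by $(x_0,\dots,x_m)$ on the first summand and by zero on $R$. Then
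\begin{align}\label{oddX}
X=\bigl\{(v,t)\mid\tau(v)=t^2\bigr\}\subset\Tot(V\oplus A)
\end{align}
is a double cover of $\Tot(V)$. By (\ref{dets}) we have $\det V\cong\omega_{\P^m}\boxtimes A^{n+2}\cong\omega_Z\otimes A$.

\section{Techniques and examples}

\subsection{Ext algebras of subvarieties}
Let $Z$ be a smooth projective subvariety of a smooth variety $X$ with normal bundle $N$. There is a canonical isomorphism of sheaves of algebras $\sExt^*_X(\reg_Z,\reg_Z)\cong\wedge^*N$. Hence, for a line bundle $L$ on $X$, the local-to-global spectral sequence takes the form
\begin{align}\label{ss}
E_2^{q,j}=\Ho^q(Z,\wedge^jN\otimes L)\,\Longrightarrow\,\Ext_X^{q+j}(\reg_Z,\reg_Z\otimes L)\,.
\end{align}
These spectral sequences are multiplicative. The Yoneda product respects the filtrations of the limit terms, and on the associated graded it is induced by the cup and wedge products with the usual signs; compare \cite[Section 1]{HT}. For a $\Gm$-pair and $L$ trivial, the spectral sequence is $\Gm$-equivariant.

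\begin{lemma}\label{etale}
Let $g\colon U\to X$ be a morphism of smooth varieties which is \'etale along a subvariety $Z'\subset U$ and maps $Z'$ isomorphically onto $Z$. Then $\Ext^*_X(\reg_Z,\reg_Z)\cong\Ext^*_U(\reg_{Z'},\reg_{Z'})$ as graded algebras.
\end{lemma}
\begin{proof}
The right-hand side does not change if $U$ is replaced by an open neighbourhood of $Z'$. So we may assume that $g$ is \'etale. Then $Z'$ is open and closed in $g^{-1}(Z)$, and after shrinking $U$ again we have $g^*\reg_Z=\reg_{Z'}$. Now $g^*$ is a homomorphism between the two algebras, and it is an isomorphism on the $E_2$-terms of (\ref{ss}).
\end{proof}

\subsection{Extension groups on the base}
The Yoneda product, together with the tensor product by powers of $A$, makes $\bigoplus_{p\in\Z}\Ext^*_W(\reg_Q,\reg_Q\otimes A^p)$ into an algebra.

\begin{lemma}\label{base}
There is a class $e\in\Ext^{2r}_W(\reg_Q,\reg_Q\otimes A)$ such that, for every $0\le p\le n$, the space $\Ext^*_W(\reg_Q,\reg_Q\otimes A^p)$ is one-dimensional and spanned by $e^p$.
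\end{lemma}
\begin{proof}
The case $r=0$ is trivial, and by the K\"unneth formula it suffices to treat $r=1$. Then (\ref{ss}) has the terms
\[E_2^{q,j}=\Ho^q\bigl(\P^n,\Omega^j(j-p)\bigr)\,.\]
By Bott's formula \cite[Chapter I, Section 1.1]{OSS}, the group $\Ho^q(\P^n,\Omega^j(s))$ is non-zero only in the following three cases:
\[q=0\text{ and }s>j\quad,\qquad q=j\text{ and }s=0\quad,\qquad q=n\text{ and }s<j-n\,.\]
For $s=j-p$ with $0\le p\le n$ only the second case occurs. Hence the only non-zero term is $E_2^{p,p}=\Ho^p(\P^n,\Omega^p)\cong\C$. Let $e$ correspond to the hyperplane class in $\Ho^1(\P^n,\Omega)$. By multiplicativity, $e^p$ corresponds up to sign to the $p$-th power of the hyperplane class, which is non-zero.
\end{proof}

\subsection{Changing the degrees}
\begin{prop}\label{regrade}
Let $(X_0,Z_0)$ be a $\Gm$-pair such that all weights of $\Ext^*_{X_0}(\reg_{Z_0},\reg_{Z_0})$ lie in $\{0,\dots,n\}$, and let $(X,Z)$ be the regraded pair. Then there is an isomorphism of algebras
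\[\Ext^*_{X_0}(\reg_{Z_0},\reg_{Z_0})\xrightarrow{\cong}\Ext^*_X(\reg_Z,\reg_Z)\]
which sends classes of degree $i$ and weight $p$ to classes of degree $i+2rp$.
\end{prop}
\begin{proof}
The quotient morphism $X_0\times W^\times\to X$ is a $\Gm$-torsor, and the pull-back of $\reg_Z$ is $\reg_{Z_0}\boxtimes\reg_{Q^\times}$. Since taking $\Gm$-invariants is exact, descent and the K\"unneth formula give an isomorphism of graded algebras
\[\Ext^*_X(\reg_Z,\reg_Z)\cong\Bigl[\Ext^*_{X_0}(\reg_{Z_0},\reg_{Z_0})\otimes\Ext^*_{W^\times}(\reg_{Q^\times},\reg_{Q^\times})\Bigr]^{\Gm}\,.\]
The morphism $W^\times\to W$ is flat and affine, and the direct image of $\reg_{W^\times}$ is $\bigoplus_{p\in\Z}A^p$. For the action used in (\ref{defX}), the summand $A^p$ has weight $-p$. By adjunction,
\[\Ext^*_{W^\times}(\reg_{Q^\times},\reg_{Q^\times})\cong\bigoplus_{p\in\Z}\Ext^*_W(\reg_Q,\reg_Q\otimes A^p)\,.\]
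Let $B_p\subset\Ext^*_{X_0}(\reg_{Z_0},\reg_{Z_0})$ be the part of weight $p$. By the hypothesis and Lemma \ref{base}, the algebra of invariants is
\[\bigoplus_{p=0}^nB_p\otimes\Ext^*_W(\reg_Q,\reg_Q\otimes A^p)=\bigoplus_{p=0}^nB_p\otimes e^p\,.\]
Thus the linear map given on $B_p$ by $\alpha\mapsto\alpha\otimes e^p$ is bijective and changes the degrees as asserted. It is multiplicative, since $e$ has even degree and no signs occur in the tensor product.
\end{proof}

\subsection{The case $k=2$}
\begin{lemma}\label{k2}
For the $\Gm$-pair $(\Tot(\Omega_M),M)$ there is an isomorphism of graded algebras $\Ext^*(\reg_M,\reg_M)\cong\Ho^*(M,\C)$ under which $\Ho^{p,q}(M)$ has weight $p$.
\end{lemma}
\begin{proof}
The term $E_2^{q,p}=\Ho^q(M,\Omega_M^p)$ of (\ref{ss}) has weight $p$. All differentials change $p$ and preserve the weight, so they vanish. Furthermore, the weight decomposition splits the filtration of the limit term multiplicatively. Hence the Ext algebra is the Dolbeault cohomology algebra of $M$, which is $\Ho^*(M,\C)$ by Hodge theory.
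\end{proof}

\subsection{The case $k=1$}
\begin{prop}\label{k1}
For the $\Gm$-pair \textup{(\ref{X0odd})} we have $\Ext^*_{X_0}(\reg_{Z_0},\reg_{Z_0})\cong\C[\eta]/\eta^{2m+2}$, where $\eta$ has degree $1$ and weight $1$.
\end{prop}
\begin{proof}
By the Euler sequence, the normal bundle of $Z_0$ is $\Omega_{\P^m}\oplus\reg_{\P^m}$, where the summands have weights $2$ and $1$. Hence the $E_2$-level of (\ref{ss}) is the algebra
\[\C[c]/c^{m+1}\otimes\C[\eta]/\eta^2\quad,\quad c\in E_2^{1,1}\quad,\quad\eta\in E_2^{0,1}\,.\]
The weight of every term equals its total degree, so the spectral sequence degenerates. It follows that $\Ext^i(\reg_{Z_0},\reg_{Z_0})$ is one-dimensional of weight $i$ for $0\le i\le2m+1$ and zero otherwise. This settles the case $m=0$.

Let $m\ge1$. We regard $\eta$ and $c$ as generators of $\Ext^1$ and $\Ext^2$. By multiplicativity we have $\eta c^m\neq0$. Thus it suffices to show that the Yoneda square $\eta^2$ is non-zero, since then it is a non-zero multiple of $c$ and $\eta^{2m+1}\ne0$.

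Consider the subscheme $Z_1:=\{y_0=\dots=y_m=0\}\subset X_0$. It is isomorphic to $\P^m\times\Spec\C[t]/t^2$. The extension
\begin{align}\label{firstorder}
0\to\reg_{Z_0}\xrightarrow{\,t\,}\reg_{Z_1}\to\reg_{Z_0}\to0
\end{align}
does not split, because $t$ acts non-trivially on $\reg_{Z_1}$. So we may assume that its class is $\eta$. It induces the exact sequence
\[\Ext^1(\reg_{Z_1},\reg_{Z_0})\to\Ext^1(\reg_{Z_0},\reg_{Z_0})\xrightarrow{\pm\eta}\Ext^2(\reg_{Z_0},\reg_{Z_0})\,.\]
Suppose that $\eta^2=0$. Then $\eta$ lifts to the first term. This gives a coherent sheaf $G$ with a filtration $G_1\subset G_2\subset G$ whose three factors are isomorphic to $\reg_{Z_0}$, such that both $G_2$ and $G/G_1$ are the extension (\ref{firstorder}). Multiplication by $t$ therefore induces isomorphisms
\[G/G_2\xrightarrow{\cong}G_2/G_1\xrightarrow{\cong}G_1\,,\]
so that $t^2$ acts non-trivially on $G$.

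On the other hand, multiplication by $y_i$ is a morphism $G\to G\otimes\reg_{\P^m}(-1)$. Since $\Hom(\reg_{Z_0},\reg_{Z_0}(-1))=\Ho^0(\P^m,\reg(-1))=0$, the filtration shows that every such morphism vanishes. Hence $t^2=\sum_i x_iy_i$ acts on $G$ by zero, which is a contradiction.
\end{proof}

For $m=1$ the pair (\ref{X0odd}) is the $(0,-2)$-curve of width two mentioned in the introduction.

\subsection{The local models for general $k$}
\begin{cor}\label{local}
\begin{enumerate}
\item The even model \textup{(\ref{even})} has the properties stated in Theorem C \textup{(i)}. For $M=\P^n$ the sheaf $\reg_Z$ satisfies \textup{(\ref{Pnk})} with $k=2r+2$.
\item For the odd model \textup{(\ref{oddX})} the sheaf $\reg_Z$ satisfies \textup{(\ref{Pnk})} with $k=2r+1$.
\end{enumerate}
\end{cor}
\begin{proof}
By Lemma \ref{k2} and Proposition \ref{k1}, the weights lie in $\{0,\dots,n\}$ in both cases. Hence Proposition \ref{regrade} applies. It sends $\Ho^{p,q}(M)$ to degree $p+q+2rp$ and $\eta$ to degree $1+2r$.
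\end{proof}

For example, the model for $k=4$ is the total space of the bundle
\[\bigl(\Omega_{\P^n}\boxtimes\reg(-1)\bigr)\oplus\bigl(\reg\boxtimes\Omega_{\P^n}(1)\bigr)\quad\text{on }\P^n\times\P^n\,.\]
For $n=1$ and $k=3$ we recover the total space of $\reg(-1)^{\oplus2}$ on $\P^1$.

\section{Proof of the main results}\label{mainproof}

\subsection{The parity condition}\label{sign}
\begin{lemma}\label{parity}
Let $E$ be a $\P^n[k]$-object on a smooth projective variety $X$ with trivial canonical bundle. Then $k$ is even or $n$ is odd.
\end{lemma}
\begin{proof}
Set $d=\dim X=nk$. The trace map $\tr\colon\Ext^d(E,E)\to\Ho^d(X,\reg_X)$ is Serre dual to $\id_E$, hence non-zero. Thus $\tr(h^n)\neq0$. The trace satisfies $\tr(\alpha\beta)=(-1)^{\deg\alpha\cdot\deg\beta}\tr(\beta\alpha)$; see \cite[Section 10.1]{HL}. For $\alpha=h$ and $\beta=h^{n-1}$ this shows that $k^2(n-1)$ is even.
\end{proof}

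\subsection{Hypersurfaces in projective bundles}\label{hyper}
Let $Z$ be a smooth projective variety and $V$ a vector bundle of rank $\rho\ge 1$ on $Z$ such that $V^\vee$ is globally generated. Set $P:=\P(V\oplus\reg_Z^{\oplus2})$ and $H:=\reg_P(1)$. Then $H$ is globally generated and
\begin{align}\label{omegaP}
\omega_P\cong\omega_Z\otimes(\det V)^{-1}\otimes H^{-\rho-2}\,.
\end{align}
Let $u_0,u_1\in\Ho^0(P,H)$ be the coordinates of the two trivial summands. The open subset $\{u_0\ne0\}\subset P$ is $\Tot(V)\times\A^1$.

\begin{lemma}\label{general}
Let $a\ge1$ and let $Y\in|H^a|$ be general. Then $Y$ is smooth, and there is a $\mu\in\A^1$ such that $Z\times\{\mu\}\subset Y$ and the projection $Y\cap\{u_0\neq0\}\to\Tot(V)$ is \'etale along $Z\times\{\mu\}$.
\end{lemma}
\begin{proof}
Smoothness is Bertini's theorem. The restriction of the equation $f$ of $Y$ to $\P(\reg_Z^{\oplus2})=Z\times\P^1$ is a binary form of degree $a$ in $u_0,u_1$ with constant coefficients. Every such form extends to $P$. Hence, for general $f$, it has a simple zero $(1:\mu)$. Along $Z\times\{\mu\}$ the function $f/u_0^a$ vanishes, while its derivative in the direction of $\A^1$ vanishes nowhere.
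\end{proof}

We identify $Z$ with $Z\times\{\mu\}$. It is a section of $Y\to Z$.

\subsection{The even case}\label{evencase}
Let $M$ be rational homogeneous, and let $Z$ and $V$ be as in (\ref{even}). The bundles $T_M$, $A^{-1}$, and $T_{\P^n}(-1)$ are globally generated, hence so is $V^\vee$. Since $\det V\cong\omega_Z$, formula (\ref{omegaP}) gives $\omega_P\cong H^{-\rho-2}$. Let $\bar X\in|H^{\rho+2}|$ be general.

\begin{prop}\label{evenCY}
The variety $\bar X$ is a strict Calabi--Yau variety of the same dimension as the even model $X$, and $\Ext^*_{\bar X}(\reg_Z,\reg_Z)\cong\Ext^*_X(\reg_Z,\reg_Z)$ as graded algebras.
\end{prop}
\begin{proof}
The canonical bundle of $\bar X$ is trivial by adjunction. As $P$ is rational, we have $\Ho^i(P,\reg_P)=0$ for $i>0$ and $\Ho^i(P,\omega_P)=0$ for $i\le\dim\bar X$. The sequence
\[0\to\omega_P\to\reg_P\to\reg_{\bar X}\to0\]
now shows that $\bar X$ is connected and that $\Ho^i(\bar X,\reg_{\bar X})=0$ for $0<i<\dim\bar X$. The last assertion follows from Lemmas \ref{general} and \ref{etale}.
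\end{proof}

\subsection{The odd case}\label{oddcase}
Let $Z$ and $V$ be as in (\ref{odd}). Again $V^\vee$ is globally generated. Now $\det V\cong\omega_Z\otimes A$, so that $\omega_P\cong A^{-1}\otimes H^{-\rho-2}$. Let $Y\in|H^{\rho+1}|$ be general. By adjunction,
\[\omega_Y\cong L^{-1}\quad\text{where}\quad L:=(H\otimes A)_{|Y}\,.\]
The fibres of $P\to Z$ are projective spaces of dimension $\rho+1$. Hence $H^{-\rho-1}$ has no cohomology, and
\begin{align}\label{OY}
\Ho^*(Y,\reg_Y)\cong\Ho^*(P,\reg_P)=\C[0]\,.
\end{align}

The surjection $\tau\colon V\to A^2$ defines a section of $H\otimes A^2$ which we also denote by $\tau$. The divisors $\{\tau=0\}$ and $\{u_0=0\}$ are projective subbundles of $P$ which meet transversally. By Bertini's theorem, their restrictions $D_1$ and $D_2$ to $Y$ are smooth divisors which meet transversally. Their sum is the zero divisor of $\tau u_0\in\Ho^0(Y,L^2)$.

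Let $b\colon\tilde Y\to Y$ be the blow-up of $D_1\cap D_2$, with exceptional divisor $\Gamma$. The centre is smooth of codimension two or empty. Hence
\[\tilde L:=b^*L\otimes\reg(-\Gamma)\cong\omega_{\tilde Y}^{-1}\,.\]
The strict transforms $\tilde D_1$ and $\tilde D_2$ are smooth and disjoint, and $\tilde D_1+\tilde D_2\in|\tilde L^2|$. We define $\pi\colon\bar X\to\tilde Y$ to be the double cover given by $\tilde L$ and this branch divisor.

\begin{prop}\label{oddCY}
The variety $\bar X$ is a strict Calabi--Yau variety of the same dimension as the odd model $X$. It contains $Z$, and $\Ext^*_{\bar X}(\reg_Z,\reg_Z)\cong\Ext^*_X(\reg_Z,\reg_Z)$ as graded algebras.
\end{prop}
\begin{proof}
Since the branch divisor is smooth, so is $\bar X$. We have
\[\omega_{\bar X}\cong\pi^*(\omega_{\tilde Y}\otimes\tilde L)\cong\reg_{\bar X}\quad,\quad\pi_*\reg_{\bar X}\cong\reg_{\tilde Y}\oplus\omega_{\tilde Y}\,.\]
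By (\ref{OY}), the cohomology of $\reg_{\tilde Y}$ is $\C[0]$. By Serre duality, that of $\omega_{\tilde Y}$ is concentrated in the top degree. Thus $\bar X$ is connected and strict Calabi--Yau.

Over $\{u_0\neq0\}$ the morphism $b$ is an isomorphism and $u_0$ identifies $\tilde L$ with $A$. There, the double cover is given by the equation $t^2=\tau(v)$. In other words, it is the base change of the double cover $X\to\Tot(V)$ of (\ref{oddX}) along the projection $Y\cap\{u_0\neq0\}\to\Tot(V)$. By Lemma \ref{general}, this open subset of $\bar X$ contains a copy of $Z$ along which the morphism to $X$ is \'etale. We conclude by Lemma \ref{etale}.
\end{proof}

\subsection{The fundamental groups}
\begin{lemma}\label{section}
Let $f\colon S\to B$ be a morphism of smooth projective varieties with a section $\sigma$. If $B$ and the general fibre of $f$ are connected and simply connected, then $S$ is simply connected.
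\end{lemma}
\begin{proof}
Let $B^\circ\subset B$ be a dense open subset over which $f$ is smooth, and set $S^\circ=f^{-1}(B^\circ)$. The homotopy sequence of the fibre bundle $S^\circ\to B^\circ$ shows that $\sigma_*\colon\pi_1(B^\circ)\to\pi_1(S^\circ)$ is an isomorphism. Since $S$ is smooth, $\pi_1(S^\circ)\to\pi_1(S)$ is surjective. The composition of these two maps factors through $\pi_1(B)=1$.
\end{proof}

\begin{prop}\label{pi1}
The varieties $\bar X$ of Sections \ref{evencase} and \ref{oddcase} are simply connected if $\dim\bar X\ge2$.
\end{prop}
\begin{proof}
In both cases $Z$ is simply connected and $\bar X\to Z$ has a section. Let $F$ be the fibre over a general point $z\in Z$. By Lemma \ref{section}, we are done whenever $F$ is connected and simply connected.

In the even case we have $\dim\bar X=2\rho$. If $\rho=1$, then $\bar X$ is a K3 surface. If $\rho\ge2$, then $F$ is a smooth hypersurface in $\P^{\rho+1}$, which is simply connected by the Lefschetz theorem.

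In the odd case we have $\dim\bar X=2\rho-1$, so that $\rho\ge2$. By generic smoothness, $Y_z\subset\P^{\rho+1}$ is a smooth hypersurface of degree $\rho+1$, and $D_1$ and $D_2$ cut out two smooth hyperplane sections of $Y_z$ which meet transversally. The fibre $\tilde Y_z$ is the blow-up of the base locus of the pencil that they span. This base locus is non-empty, so the morphism $\tilde Y_z\to\P^1$ has a section. The variety $F$ is its base change along the double cover $\P^1\to\P^1$ branched at the two given members. Hence $F\to\P^1$ has a section, and its general fibre is a smooth hypersurface in $\P^\rho$. The computation in the proof of Proposition \ref{oddCY} also applies to $F$ and shows that it is a strict Calabi--Yau variety of dimension $\rho$. For $\rho=2$ it is a K3 surface, and for $\rho\ge3$ it is simply connected by Lemma \ref{section}.
\end{proof}

\begin{proof}[Proof of Theorem C]
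Part (i) is Corollary \ref{local} (i). Part (ii) follows from Propositions \ref{evenCY} and \ref{pi1}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Clearly (iii) implies (ii), and (ii) implies (i) by Lemma \ref{parity}. Assume (i). If $k=2r+2$, we take the variety $\bar X$ of Section \ref{evencase} for $M=\P^n$, with $Z=(\P^n)^{r+1}$. If $k=2r+1$, then $n=2m+1$ is odd and we take the variety $\bar X$ of Section \ref{oddcase}, with $Z=\P^m\times(\P^n)^r$. By Corollary \ref{local} together with Propositions \ref{evenCY} and \ref{oddCY}, the variety $\bar X$ is strict Calabi--Yau of dimension $nk$ and $\reg_Z$ is a $\P^n[k]$-object. The last assertion is Proposition \ref{pi1}.
\end{proof}

\section{Interpretation of the results}\label{interpretation}

\subsection{The induced autoequivalences}
Let $E\in\D^b(X)$ be a $\P^n[k]$-object. The functor $F=E\otimes_\C(-)\colon\D^b(\pt)\to\D^b(X)$ has the right adjoint $F^R=\Ext^*(E,-)$. By (\ref{Pnk}), the monad $F^RF$ is $\id\oplus[-k]\oplus\dots\oplus[-nk]$ with the multiplication of a truncated polynomial ring. By Serre duality, the left adjoint of $F$ is $F^R[nk]$. Hence $F$ is a $\P^n$-functor with cotwist $[-k]$ in the sense of \cite{Add}; compare \cite{Kru}. By Addington's theorem on $\P$-twists, the double cone
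\[P_E=\cone\bigl(\cone(FF^R[-k]\to FF^R)\to\id\bigr)\]
is an autoequivalence of $\D^b(X)$ which satisfies
\begin{align}\label{twist}
P_E(E)\cong E[2-(n+1)k]\quad,\quad P_E(G)\cong G\quad\text{if }\Ext^*(E,G)=0\,.
\end{align}
On the Grothendieck group it acts by $[G]\mapsto[G]-\bigl(1-(-1)^k\bigr)\chi(E,G)\,[E]$. In particular, this action is trivial for even $k$.

\begin{proof}[Proof of Corollary B]
Let $Z\subset\bar X$ be as in Theorem A, with $\bar X$ simply connected, and set $E=\reg_Z$. By (\ref{twist}), every power of $P_E$ fixes the skyscraper sheaves of the points outside of $Z$. A standard autoequivalence with this property sends sheaves to sheaves. But $P_E^j(\reg_Z)\cong\reg_Z[j(2-(n+1)k)]$, and $(n+1)k>2$. So $P_E^j$ is not standard for $j\ne0$.

Since $\bar X$ is strict Calabi--Yau, $\reg_{\bar X}$ is spherical. By \cite{ST}, the twist
\[T(G)=\cone\bigl(\Ho^*(\bar X,G)\otimes\reg_{\bar X}\to G\bigr)\]
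is an autoequivalence. Let $G$ be a sheaf which is a $\P^n[k]$-object. After tensoring by a sufficiently ample line bundle, $G$ is globally generated and has no higher cohomology. Then the $\P^n[k]$-object $T(G)[-1]$ is the kernel of the evaluation map. Unless $G$ is locally free, this kernel has smaller homological dimension than $G$. Starting with $\reg_Z$, we reach a vector bundle after finitely many steps.
\end{proof}

\subsection{Comparison to Dehn twists}
Dehn twists are defined along Lagrangian submanifolds with periodic geodesic flow \cite{Sei}, in particular along the compact symmetric spaces of rank one. The simply connected ones are $S^k$ for $k\ge2$, $\C\P^n$, $\mathbb H\P^n$, and $\mathbb O\P^2$. Their cohomology rings are the algebras (\ref{Pnk}) for the pairs $(1,k)$, $(n,2)$, $(n,4)$, and $(2,8)$. By Theorem A, each of these rings is the Ext algebra of a sheaf on a simply connected strict Calabi--Yau variety whose complex dimension is the real dimension of the symmetric space. Theorem C with $r=1$ gives the same for the quaternionic Grassmannians and flag manifolds, since their cohomology rings are those of the complex ones with doubled degrees. These are statements about Ext algebras; we do not claim any equivalence with a Fukaya category.

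\subsection{Some open questions}
Lemma \ref{parity} uses a trivialisation of the canonical bundle. We do not know whether a $\P^n[k]$-object with $k$ odd and $n$ even can exist on a variety whose canonical bundle is non-trivial.

Furthermore, our results do not decide for which $(n,k)$ the structure sheaf of a variety can be a $\P^n[k]$-object, which is the problem studied in \cite{Kru}. Indeed, on a strict Calabi--Yau variety every line bundle is spherical, so for $n\ge2$ the vector bundles of Corollary B have rank at least two.

\end{document}
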